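# The local chromatic number of shift graphs equals their chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local chromatic number equals the chromatic number for every shift graph and every symmetric shift graph, as Simonyi and Tardos conjectured in 2009. Both results follow from sharp inequalities for set pairs with bounded cross unions. We also strengthen their theorem on orientations of widely colourable graphs. Every graph with a 6-wide $t$-colouring has an orientation with directed local chromatic number at most $\lceil t/4\rceil+1$. Their proof of this bound needed a width tending to infinity with $t$.

## 1. Introduction

All graphs are finite, and $[n]=\{1,\dots,n\}$. The *local chromatic number* [3] of a graph $G$ is
$$\psi(G)=1+\min_c\max_v|c(N(v))|,$$
where $c$ ranges over proper colourings with any number of colours. Clearly $\psi(G)\le\chi(G)$. Replacing neighbourhoods by out-neighbourhoods gives the *directed local chromatic number* of a digraph [6]. Its minimum over all orientations of $G$ is denoted by $\psi_{\rm d,min}(G)$.

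The *symmetric shift graph* $S_m$ has as vertices the ordered pairs of distinct elements of $[m]$. The vertices $(i,j)$ and $(i',j')$ are adjacent if $j=i'$ or $j'=i$. The *shift graph* $H_m$ is the subgraph induced by the pairs with $i<j$.

A colouring is *$s$-wide* if no walk of length $2s-1$ has both ends of the same colour.

### Previous results

Simonyi and Tardos [11] proved the following.

**(A)** $\chi(H_m)-1\le\psi(H_m)\le\chi(H_m)$. Moreover, $\psi(H_m)=\chi(H_m)$ if $2^k+2^{k-1}<m\le2^{k+1}$ for some $k\ge 1$.

**(B)** $\psi(S_m)\ge\lceil\log_2(m+2)\rceil$. Since $\chi(S_m)=\log_2m+\frac12\log_2\log_2m+O(1)$, this leaves an unbounded gap.

**(C)** For every $t$ there is an $s_t$ such that every graph $G$ with an $s_t$-wide $t$-colouring has $\psi_{\rm d,min}(G)\le\lceil t/4\rceil+1$. The proof needs $t/(s_t-1)$ to be small, so $s_t\to\infty$. For $t\le6$ they showed that width 2 suffices.

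They conjectured [11, §3.3] that $\psi(H_m)=\chi(H_m)$ and $\psi(S_m)=\chi(S_m)$ for all $m$. To my knowledge, (A)–(C) have not been improved since. In related work, Almási and Simonyi [1] showed that every 4-chromatic Schrijver graph other than $K_4$ has $\psi_{\rm d,min}=2$.

### New results

We prove both parts of the conjecture, and we replace $s_t$ by an absolute constant.

**Theorem 1.** For every $m\ge2$,
$$\psi(H_m)=\chi(H_m)=\lceil\log_2m\rceil .$$

**Theorem 2.** For every $m\ge2$,
$$\psi(S_m)=\chi(S_m)=\min\Big\{k:\binom{k}{\lfloor k/2\rfloor}\ge m\Big\}.$$

**Theorem 3.** If $G$ has a 6-wide $t$-colouring, then $\psi_{\rm d,min}(G)\le\lceil t/4\rceil+1$.

The bound in Theorem 3 is attained for every $t\ge2$ (Corollary 9).

The values of $\chi$ in Theorems 1 and 2 are classical, and we recall the colourings. If $m\le2^k$, take distinct sets $F_1,\dots,F_m\subseteq[k]$ of non-increasing size, and colour $(i,j)$ by an element of $F_i\setminus F_j$. This is a proper $k$-colouring of $H_m$. If $m\le\binom k{\lfloor k/2\rfloor}$, take all $F_i$ of size $\lfloor k/2\rfloor$; the same rule then colours $S_m$. So only the lower bounds on $\psi$ need proof.

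As in [11], we encode a colouring by pairs of sets. Following Lovász [8], we represent the sets by subspaces spanned by vectors in general position. The new step is to treat the large pairs through their orthogonal complements. This turns the bound on unions into an intersection condition and gives a second weighted inequality. Combining the two inequalities gives the exact answer.

The proofs of Theorems 1 and 3 are self-contained. The proof of Theorem 2 uses two published inequalities, stated in Section 3.

## 2. Shift graphs

A sequence $(X_i,Y_i)_{i=1}^n$ of pairs of subspaces of $\mathbb R^k$ is a *skew system* if $X_i\cap Y_i=0$ for all $i$, and $X_i\cap Y_j\ne0$ for all $i<j$.

The next lemma is known. It is a special case of an inequality of Liu, Feng and Wu [7], and the splitting argument comes from Hegedüs and Frankl [5] (see also [12]). We include the short proof.

**Lemma 4.** Suppose a skew system in $\mathbb R^k$ has $n$ pairs, of which $n'$ satisfy $X_i+Y_i\ne\mathbb R^k$. Then $n+n'\le2^k$.

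*Proof.* We first show that $n\le2^k$. Let $x_i,y_i\in\bigwedge\mathbb R^k$ be the wedge products of bases of $X_i$ and $Y_i$, where the empty product is 1. Then $x_i\wedge y_i\ne0$, and $x_i\wedge y_j=0$ for $i<j$.

Suppose $\sum_i\lambda_ix_i=0$ is a nontrivial relation, and let $j$ be the largest index with $\lambda_j\ne0$. Wedging with $y_j$ gives $\lambda_jx_j\wedge y_j=0$, a contradiction. So the $x_i$ are linearly independent, and $n\le\dim\bigwedge\mathbb R^k=2^k$.

Now, whenever $X_i+Y_i\ne\mathbb R^k$, choose $e\notin X_i+Y_i$ and replace $(X_i,Y_i)$ by the two consecutive pairs
$$(X_i+\mathbb Re,\;Y_i),\qquad(X_i,\;Y_i+\mathbb Re).$$
Each new pair has trivial intersection. The first space of the first pair and the second space of the second pair both contain $e$. All other required intersections remain nontrivial, because spaces have only grown. We obtain a skew system of $n+n'$ pairs, so $n+n'\le2^k$. ∎

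For a finite set $A\subset\mathbb R$, put
$$\langle A\rangle=\operatorname{span}\{(1,a,\dots,a^{k-1}):a\in A\}\subseteq\mathbb R^k .$$
By the Vandermonde determinant,
$$\dim\langle A\rangle=\min(|A|,k).\tag{1}$$
We may assume that all sets in Propositions 5 and 6 consist of real numbers.

**Proposition 5.** Let $k\ge1$, and let $A_i,B_i$ ($i\in[m]$) be finite sets with $A_i\cap B_i=\emptyset$. Suppose that
$$A_i\cap B_j\ne\emptyset\quad\text{and}\quad|B_i\cup A_j|\le k-1\qquad\text{for all }i<j.$$
Then $m\le2^k$.

*Proof.* Put $U_i=\langle A_i\rangle$ and $V_i=\langle B_i\rangle$. For $i<j$ we have $U_i\cap V_j\ne0$ and $V_i+U_j\ne\mathbb R^k$. Define
$$I=\{i:U_i\cap V_i=0\},\qquad J=\{i:U_i+V_i=\mathbb R^k\}.$$
Since $A_i$ and $B_i$ are disjoint, (1) shows that $i\in I$ if $|A_i|+|B_i|\le k$, and that $i\in J$ if $|A_i|+|B_i|\ge k$. Hence $I\cup J=[m]$.

The pairs $(U_i,V_i)$, $i\in I$, form a skew system. Such a pair fails to span $\mathbb R^k$ exactly when $i\notin J$. By Lemma 4,
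$$|I|+|I\setminus J|\le2^k.\tag{2}$$

The pairs $(V_i^\perp,U_i^\perp)$, $i\in J$, also form a skew system, because $V_i^\perp\cap U_j^\perp=(V_i+U_j)^\perp$. Since $V_i^\perp+U_i^\perp=(U_i\cap V_i)^\perp$, such a pair fails to span $\mathbb R^k$ exactly when $i\notin I$. By Lemma 4,
$$|J|+|J\setminus I|\le2^k.\tag{3}$$

The left sides of (2) and (3) add up to $2|I\cup J|=2m$. Thus $m\le2^k$. ∎

**Proof of Theorem 1.** Let $c$ be a colouring attaining $k=\psi(H_m)$. As in [11], put
$$A_i=\{c(i,j):j>i\},\qquad B_i=\{c(j,i):j<i\}.$$
Since $c$ is proper, $A_i\cap B_i=\emptyset$. For $i<j$ we have $c(i,j)\in A_i\cap B_j$. The set of colours on the neighbours of $(i,j)$ is $B_i\cup A_j$, so this set has at most $k-1$ elements. Proposition 5 gives $m\le2^k$, that is, $k\ge\lceil\log_2m\rceil$. ∎

## 3. Symmetric shift graphs

We use the following two results.

**Bollobás's inequality [2].** If finite sets satisfy $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all $i\ne j$, then
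$$\sum_i\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le1.$$

**The Scott–Wilmer inequality [9, Theorem 4.5].** Let $(X_i,Y_i)_{i=1}^n$ be a skew system of nonzero subspaces of $\mathbb R^k$, with $x_i=\dim X_i$ and $y_i=\dim Y_i$. If $x_1\le\dots\le x_n$ and $y_1\ge\dots\ge y_n$, then
$$\sum_i\binom{x_i+y_i}{x_i}^{-1}\le1.$$

**Proposition 6.** Let $m\ge2$, and let $A_i,B_i$ ($i\in[m]$) be finite sets with $A_i\cap B_i=\emptyset$. Suppose that
$$A_i\cap B_j\ne\emptyset\quad\text{and}\quad|A_i\cup B_j|\le k-1\qquad\text{for all }i\ne j.$$
Then $m\le\binom k{\lfloor k/2\rfloor}$.

*Proof.* The hypotheses give $1\le|A_i|,|B_i|\le k-1$, so $k\ge2$. Put
$$h=\lfloor k/2\rfloor,\qquad P=\binom{k-1}{h},\qquad Q=\binom{k-1}{h-1},\qquad M=P+Q=\binom kh .$$
The largest entries in rows $k-1$ and $k$ of Pascal's triangle are $P$ and $M$. Every entry in row $k+1$ is at most $2M$.

Let $d_i=|A_i|+|B_i|$. Let $n_-,n_0,n_1,n_2$ count the indices with $d_i\le k-1$, $d_i=k$, $d_i=k+1$ and $d_i\ge k+2$, respectively. Bollobás's inequality gives
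$$\frac{n_-}{P}+\frac{n_0}{M}+\frac{n_1}{2M}\le1.\tag{4}$$

*A dual inequality.* For the indices with $d_i\ge k$, put $X_i=\langle A_i\rangle^\perp$ and $Y_i=\langle B_i\rangle^\perp$. By (1), these spaces are nonzero and their dimensions add up to $2k-d_i$. Also $X_i\cap Y_j=\langle A_i\cup B_j\rangle^\perp$, so
$$X_i\cap Y_i=0,\qquad X_i\cap Y_j\ne0\quad(i\ne j).\tag{5}$$

If $d_i\ge k+2$, then one of $X_i,Y_i$ has dimension at most $h-1$. Keep that space fixed, and enlarge the other until the two dimensions add up to $k-1$, keeping their intersection trivial. This preserves (5).

Let $x_i,y_i$ be the dimensions after these changes. Then $x_i+y_i\in\{k-1,k\}$, and
$$\binom{x_i+y_i}{x_i}\le\begin{cases}M&\text{if }d_i=k,\\ P&\text{if }d_i=k+1,\\ Q&\text{if }d_i\ge k+2.\end{cases}$$

If $x_i<x_j$, then $y_i\ge k-1-x_i\ge k-x_j\ge y_j$. So if we order the pairs by increasing $x_i$, breaking ties by decreasing $y_i$, both monotonicity conditions hold. By (5), the pairs form a skew system in every order. The Scott–Wilmer inequality gives
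$$\frac{n_0}{M}+\frac{n_1}{P}+\frac{n_2}{Q}\le1.\tag{6}$$

*Combining the inequalities.* Adding $P$ times (4) to $Q$ times (6) yields
$$n_-+n_0+\gamma n_1+n_2\le M,\qquad\text{where }\gamma=\frac P{2M}+\frac QP.\tag{7}$$
We have $P/(2M)\ge1/4$. The ratio $Q/P$ is $1$ for even $k$, and $h/(h+1)$ for odd $k$. So if $k\notin\{3,5\}$, then $\gamma\ge\frac14+\frac34=1$, and (7) gives $m\le M$.

In the two remaining cases $\gamma<1$, and (7) gives $m\le M/\gamma$.

- If $k=3$, then $M=3$ and $\gamma=5/6$, so $m\le18/5<4$.
- If $k=5$, then $M=10$ and $\gamma=29/30$, so $m\le300/29<11$.

Since $m$ is an integer, $m\le M$ in these cases too. ∎

**Proof of Theorem 2.** Let $c$ attain $k=\psi(S_m)$, and put
$$A_i=\{c(i,j):j\ne i\},\qquad B_i=\{c(j,i):j\ne i\}.$$
Since $c$ is proper, $A_i\cap B_i=\emptyset$. For $i\ne j$ we have $c(i,j)\in A_i\cap B_j$. The set of colours on the neighbours of $(j,i)$ is $A_i\cup B_j$, so this set has at most $k-1$ elements. Proposition 6 gives $m\le\binom k{\lfloor k/2\rfloor}$. ∎

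## 4. Width six suffices

We now prove Theorem 3. We take two ideas from [11]: orient edges according to positions on a circle, and use one distinguished colour to break ties. Our positions are defined differently, so that they satisfy exact inequalities with no error term.

Let $\tau=\lceil t/4\rceil$, and let $c:V(G)\to[4\tau]$ be a 6-wide colouring. We may assume that $G$ has no isolated vertices. Let $C_j(v)$ be the set of colours of the endpoints of walks of length $j$ starting at $v$. The following facts are immediate.

**(F1)** If $uv$ is an edge, then $C_j(v)\subseteq C_{j+1}(u)$. Hence $C_j(v)\subseteq C_{j+2}(v')$ whenever $v$ and $v'$ have a common neighbour. This includes the case $v'=v$.

**(F2)** If $uv$ is an edge and $i+j$ is even and at most 10, then $C_i(u)\cap C_j(v)=\emptyset$. Indeed, a common colour would give an odd walk of length at most 11 with equally coloured ends. Repeating an edge extends such a walk to length 11.

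Let $p(u)$ and $q(u)$ be the largest integers such that, for all $j\ge1$,
$$|C_{2j-1}(u)|\ge\min(p(u),j\tau),\qquad|C_{2j+1}(u)|\ge\min(q(u),j\tau).$$
Both lie between $1$ and $4\tau$.

Call a vertex $v$ *marked* if $1\in C_5(v)$. By (F2), no two marked vertices are adjacent.

**Lemma 7.** If $uv$ is an edge, then $p(u)+q(v)\le4\tau$. If moreover $p(u)=q(v)=2\tau$, then $u$ or $v$ is marked.

*Proof.* Suppose $p(u)+q(v)>4\tau$. Choose positive integers $a\le p(u)$ and $b\le q(v)$ with $a+b=4\tau+1$. Put $i=\lceil a/\tau\rceil$ and $j=\lceil b/\tau\rceil$. Then
$$(i+j)\tau\le a+b+2\tau-2<6\tau,$$
so $i+j\le5$. By (F2), the sets $C_{2i-1}(u)$ and $C_{2j+1}(v)$ are disjoint. They have at least $a$ and $b$ elements respectively, which is impossible with $4\tau$ colours.

If $p(u)=q(v)=2\tau$, then the disjoint sets $C_5(u)$ and $C_5(v)$ each have at least $2\tau$ elements. So one of them contains the colour 1. ∎

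### Positions

Call a sequence of colours $z_1,\dots,z_n$ (possibly empty) *$v$-admissible* if
$$z_h\in C_{2\lceil h/\tau\rceil}(v)\qquad\text{for all }h\in[n].$$
Define two integers:

- $\ell(v)$ is the greatest length of a $v$-admissible sequence with $c(v)\ge z_1>z_2>\cdots$;
- $r(v)$ is the greatest length of a $v$-admissible sequence with $c(v)<z_1<z_2<\cdots$.

Since $c(v)\in C_2(v)$, we have $\ell(v)\ge1$. The *position* of $v$ is
$$\pi(v)=\frac{\ell(v)}{\ell(v)+r(v)}\in(0,1].$$

**Lemma 8.** Let $W\subseteq N(u)$ be a nonempty set of vertices with distinct colours. Let $w^-$ and $w^+$ be its vertices of smallest and largest colour.

(a) We have $\pi(w^+)\ge|W|/q(u)$ and $1-\pi(w^-)\ge(|W|-1)/q(u)$.

(b) If $|W|=\tau+1$, then $\pi(w^+)-\pi(w^-)\ge\tau/p(u)$.

*Proof.* (a) Let $w\in N(u)$, and concatenate sequences attaining $\ell(w)$ and $r(w)$. The result has distinct terms and is $w$-admissible, since the sets $C_{2j}(w)$ increase with $j$. Every term in its first $j\tau$ places lies in $C_{2j}(w)\subseteq C_{2j+1}(u)$. Hence
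$$\ell(w)+r(w)\le q(u).$$
All colours of $W$ lie in both $C_2(w^+)$ and $C_2(w^-)$. Therefore $\ell(w^+)\ge|W|$ and $r(w^-)\ge|W|-1$, and (a) follows.

(b) Let $T=c(W)\setminus\{c(w^-)\}$, so that $|T|=\tau$. Let $L$ be a sequence attaining $x=\ell(w^-)$, and let $R$ be a sequence attaining $y=r(w^+)$.

Write $T$ in decreasing order and append $L$. This sequence is strictly decreasing and starts at $c(w^+)$. It is also $w^+$-admissible. Indeed, $T\subseteq C_2(w^+)$, and the $h$-th term of $L$, now in place $h+\tau$, lies in $C_{2\lceil h/\tau\rceil+2}(w^+)$ by (F1). Thus $\ell(w^+)\ge x+\tau$.

In the same way, writing $T$ in increasing order and appending $R$ shows that $r(w^-)\ge\tau+y$. Hence
$$\pi(w^+)-\pi(w^-)\ge\frac{x+\tau}{x+\tau+y}-\frac{x}{x+\tau+y}=\frac{\tau}{x+\tau+y}.$$

It remains to show that $x+\tau+y\le p(u)$. List $T$, then $L$, then $R$. These $x+\tau+y$ colours are distinct, and $T\subseteq C_1(u)$. The $h$-th term of $L$ or of $R$ lies in $C_{2\lceil h/\tau\rceil+1}(u)$, and its place in the list is at least $h+\tau$. So every term in the first $j\tau$ places lies in $C_{2j-1}(u)$, as required. ∎

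### Proof of Theorem 3

Fix a linear order $\prec$ on $V(G)$ in which $\pi$ is non-decreasing and, among vertices of equal position, the marked ones come last.

For each vertex $u$, scan its neighbours in this order, starting just after $u$ and wrapping around at the end. Let $\operatorname{Out}(u)$ consist of the first $\tau$ distinct colours met, or of all of them if there are fewer than $\tau$.

We claim that every edge $uv$ satisfies
$$c(v)\in\operatorname{Out}(u)\quad\text{or}\quad c(u)\in\operatorname{Out}(v).\tag{8}$$
Given (8), orient each edge so that the colour of its head belongs to the set $\operatorname{Out}$ of its tail. Every out-neighbourhood then has at most $\tau$ colours under the proper colouring $c$, which proves the theorem.

Suppose that (8) fails for an edge $uv$ with $u\prec v$. Put $\theta=\pi(v)-\pi(u)$.

*The scan from $u$.* Since $c(v)\notin\operatorname{Out}(u)$, there is a set $W$ of $\tau+1$ neighbours of $u$ with distinct colours, such that $u\prec w\preceq v$ for all $w\in W$. By Lemma 8(b),
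$$\theta\ge\pi(w^+)-\pi(w^-)\ge\frac{\tau}{p(u)}.\tag{9}$$
If $\theta=\tau/p(u)$, then $\pi(w^-)=\pi(u)$. In that case $u$ has a later neighbour of the same position.

*The scan from $v$.* Since $c(u)\notin\operatorname{Out}(v)$, there is a set $Z_1\cup Z_2$ of $\tau+1$ neighbours of $v$ with distinct colours, such that $u\in Z_1$, all $z\in Z_1$ satisfy $z\preceq u$, and all $z\in Z_2$ satisfy $z\succ v$. Lemma 8(a), applied to $Z_1\subseteq N(v)$, gives $\pi(u)\ge|Z_1|/q(v)$.

If $Z_2=\emptyset$, then $1-\theta\ge\pi(u)\ge(\tau+1)/q(v)$. Otherwise Lemma 8(a) provides a vertex $z\in Z_2$ with
$$1-\pi(v)\ge1-\pi(z)\ge\frac{|Z_2|-1}{q(v)}.$$
In both cases,
$$1-\theta=\pi(u)+(1-\pi(v))\ge\frac{\tau}{q(v)}.\tag{10}$$
Equality forces $Z_2\ne\emptyset$ and $\pi(z)=\pi(v)$. In that case $v$ has a later neighbour of the same position.

*The contradiction.* Add (9) and (10), and then use the arithmetic–harmonic mean inequality and Lemma 7:
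$$1\ge\frac{\tau}{p(u)}+\frac{\tau}{q(v)}\ge\frac{4\tau}{p(u)+q(v)}\ge1.$$
So equality holds throughout. Thus $p(u)=q(v)=2\tau$, and each of $u$ and $v$ has a later neighbour of the same position.

By Lemma 7, one of $u,v$ is marked. By the choice of $\prec$, its later neighbour of the same position is marked too. But marked vertices are never adjacent. This contradiction proves (8). ∎

### Sharpness

The *Schrijver graph* $\mathrm{SG}(n,k)$ has as vertices the independent $k$-sets of the $n$-cycle, with disjoint sets adjacent. The *generalized Mycielskian* $M_h(G)$ has vertex set $(\{0,\dots,h-1\}\times V(G))\cup\{z\}$. In it, $(i,u)$ and $(j,v)$ are adjacent if $uv\in E(G)$ and either $i=j=0$ or $|i-j|=1$. The vertex $z$ is adjacent to all vertices $(h-1,u)$.

**Corollary 9.** Let $t\ge2$. Then $\psi_{\rm d,min}(G)=\lceil t/4\rceil+1$ in each of the following cases:

1. $G=\mathrm{SG}(n,k)$, where $t=n-2k+2$ and $n\ge10t^2-19t$;
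2. $G$ is obtained from $K_2$ by $t-2$ operations $M_h$, each with $h\ge16$.

*Proof.* These graphs are topologically $t$-chromatic in the sense of [10]. Every such graph has $\psi_{\rm d,min}\ge\lceil t/4\rceil+1$ by [11, §4.1].

For the upper bound we use two known facts, both stated in [11, §4.2.2].

- $\mathrm{SG}(n,k)$ has an $s$-wide $t$-colouring if $n\ge(2s-2)t^2-(4s-5)t$ [10, Lemma 5.1].
- If $F$ has an $s$-wide $t'$-colouring and $h\ge3s-2$, then $M_h(F)$ has an $s$-wide $(t'+1)$-colouring (see also [4, Lemma 8]).

The proper 2-colouring of $K_2$ is $s$-wide for every $s$. Taking $s=6$, we see that $G$ has a 6-wide $t$-colouring in both cases, and Theorem 3 applies. ∎

In [11], the corresponding thresholds on $n$ and $h$ depend on the unspecified, growing quantity $s_t$. I do not know the smallest width that suffices in Theorem 3. Complete graphs show that width 1 does not.
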